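\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{examp}{Example}[section]
\newtheorem{rem}{Remark}[section]
\def\R{{\mathbb R}}
\def\lr#1{\langle{#1}\rangle}
\def\dif{\partial}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}

\title{Gevrey strong hyperbolicity and limit localizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nishitani proved that a hyperbolic operator of order $m$ has the largest possible Gevrey strong hyperbolicity index, $m/(m-2)$, if its characteristics of order $m$ form a manifold, the localizations are strictly hyperbolic, and the propagation cones are transversal to the manifold. We bound the index from below with no assumption on the structure of the characteristic set. It follows that strict hyperbolicity can be relaxed to multiplicity at most $m/2$, which is sharp, and that the manifold hypothesis can be dropped for even $m$. It cannot be dropped for $m=3$. We also settle the endpoint, and we answer Nishitani's question about the converse in the negative.
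\end{abstract}

\section{Introduction}

Near the origin of $\R^{n+1}$, with $x=(x_0,x')$ and $D=-i\dif$, consider
\[
P=p(x,D)+Q(x,D),\qquad p(x,\xi)=\xi_0^m+\sum_{|\alpha|=m,\ \alpha_0<m}a_\alpha(x)\xi^\alpha,
\]
where $Q$ has order less than $m$ and all roots $\xi_0$ of $p$ are real for real $(x,\xi')$. The Gevrey class $\gamma^{(s)}$ is defined by the local bounds $|D^\alpha f|\le CA^{|\alpha|}|\alpha|!^s$ for some $A$. Requiring them for every $A>0$ gives the Beurling class $\gamma^{\lr s}$. All coefficients belong to $\gamma^{(s_0)}$, where $1<s_0<1+1/(2m)$ is fixed.

\begin{definition}[\cite{Ni1}]
The Cauchy problem for $P$ is $\gamma^{(s)}$ well-posed at the origin if, for any Cauchy data in $\gamma^{(s)}$ on $x_0=0$, the equation $Pu=0$ has a unique $C^\infty$ solution in some neighborhood of the origin. The index $G(p)$ is the supremum of the $s$ for which this holds for every $Q$.
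\end{definition}

A characteristic of order $r$ is a point $\rho=(x,\xi)$, $\xi\ne0$, at which $p$ vanishes to order exactly $r$. Let $\Sigma$ be the set of characteristics of order $m$. Two classical theorems confine $G(p)$.

\begin{theorem}[Bronshtein \cite{Br}; see also \cite{KW}]\label{thm:Br}
Let $1<s<m/(m-1)$. Let $p$ have real roots everywhere, and let the coefficients of $P$ lie in $\gamma^{(s)}(\R^{n+1})$ and be constant outside a compact set. For $f\in\gamma_0^{(s)}$ there is a unique $u\in\gamma^{(s)}$ with $Pu=f$ which vanishes for large negative $x_0$. It depends continuously on $f$, and $\operatorname{supp}u\subset\operatorname{supp}f+\{x_0\ge c|x'|\}$.
\end{theorem}

\begin{theorem}[Ivrii \cite{Iv}; see {\cite[Theorem 1.2]{Ni1}}]\label{thm:Iv}
Let $m\ge3$, let $p$ have analytic coefficients, and let $\Sigma$ meet $\{x=0\}$. Then $\gamma^{(m/(m-2))}$ well-posedness fails for some $Q$. In particular $G(p)\le m/(m-2)$.
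\end{theorem}

Let $\sigma=d\xi\wedge dx$, and let $\theta\in\R^{2n+2}$ be the unit vector in the direction $\xi_0$. For a homogeneous polynomial $q$ on $\R^{2n+2}$ which is hyperbolic with respect to $\theta$, let $\Gamma(q)$ be the component of $\theta$ in $\{q\neq0\}$, and put
\[
C(q)=\{X\mid\sigma(X,Y)\le0,\ \forall Y\in\Gamma(q)\},\qquad\Lambda(q)=\{X\mid \dif_Xq\equiv0\}.
\]
We call $q$ \emph{transversal} if $C(q)\cap\Lambda(q)=\{0\}$. By the Hahn--Banach theorem this means that $\Gamma(q)\cap\Lambda(q)^\sigma\neq\emptyset$. Let $\nu(q)$ be the largest order to which $q$ vanishes at a point outside $\Lambda(q)$. Thus $\nu(q)\le1$ says that $q$ is strictly hyperbolic modulo $\Lambda(q)$. The localization $p_\rho$, the lowest nonzero Taylor term of $p$ at $\rho$, is such a polynomial $q$. The closest earlier result is the following.

\begin{theorem}[Nishitani {\cite[Theorem 1.3]{Ni1}}]\label{thm:Ni}
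Suppose that $\Sigma$ is a Gevrey manifold and that, for $\rho\in\Sigma$,
\begin{gather}
\Lambda(p_\rho)=T_\rho\Sigma,\quad\nu(p_\rho)\le1,\label{eq:strict}\\
p_\rho\ \text{is transversal}.\label{eq:trans}
\end{gather}
Then the Cauchy problem is $\gamma^{(s)}$ well-posed for every $Q$ and $1<s<m/(m-2)$.
\end{theorem}

Its proof is microlocal near $\Sigma$, and we read it with the other characteristics taken to be simple. To go further we allow the center of localization to move.

\begin{definition}
A \emph{limit localization} of $p$ at $\rho$ is a nonzero homogeneous polynomial of the form $q(X)=\lim c_jp(z_j+t_jX)$, locally uniformly in $X$, where $z_j\to\rho$, $t_j\downarrow0$ and $c_j\in\R$.
\end{definition}

Such a $q$ is hyperbolic, and its degree is at most the order of $\rho$ (Lemma \ref{lem:blow}). Our main result is

\begin{theorem}\label{thm:main}
Let $2\le r\le m$ and $1\le\nu\le r$. Assume that every characteristic $\rho=(0,\bar\xi)$ has order at most $r$, and that every limit localization at $\rho$ of degree greater than $\nu$ is transversal. Then
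\[
G(p)\ge s^*=\min\Big\{\frac r{r-2},\ \frac\nu{\nu-1}\Big\}.
\]
For every $Q$ and $s_0<s<s^*$, data in $\gamma^{(s)}$ give a solution in $\gamma^{(s)}$. If $2\nu<r$, the same holds at the endpoint in the class $\gamma^{\lr{s^*}}$.
\end{theorem}

The hypothesis can often be read off from $p_\rho$ alone.

\begin{theorem}\label{thm:cor}
Let $m\geq3$. Assume that every characteristic $\rho=(0,\bar\xi)$ of order greater than $m/2$ lies in $\Sigma$ and has a transversal localization.
\begin{itemize}
\item[\rm(i)] If $\Sigma$ is a $C^1$ manifold near each such $\rho$, with $T_\rho\Sigma=\Lambda(p_\rho)$ and $\nu(p_\rho)\le m/2$, then $G(p)\ge m/(m-2)$. If the numbers $\nu(p_\rho)$ and the orders of the other characteristics over the origin are less than $m/2$, the Cauchy problem is $\gamma^{\lr{m/(m-2)}}$ well-posed for every $Q$.
\item[\rm(ii)] If $\nu(p_\rho)\le1$ for each such $\rho$, then, with no assumption on $\Sigma$, $G(p)\ge m/(m-2)$ for even $m$ and $G(p)\ge(m+1)/(m-1)$ for odd $m$.
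\end{itemize}
\end{theorem}

Part (i) contains Theorem \ref{thm:Ni} for $m\geq3$. Together with Theorem \ref{thm:Iv} it settles the endpoint there: for analytic $p$, strong well-posedness of order $m/(m-2)$ holds in the Beurling class and fails in $\gamma^{(m/(m-2))}$.

\begin{examp}\label{ex:sharp}
Let $n=1$, $m\ge3$, $1\le\nu<m$ and $p=\xi_0^\nu\prod_{j=1}^{m-\nu}(\xi_0-jx_0\xi_1)$. Then $\Sigma=\{x_0=\xi_0=0\}$, $p_\rho$ is transversal and $\nu(p_\rho)=\nu$. We show in Section \ref{sec:ex} that
\[
G(p)=\min\{m/(m-2),\ \nu/(\nu-1)\}.
\]
So the value $s^*$ in Theorem \ref{thm:main} and the bound $m/2$ in Theorem \ref{thm:cor}(i) are sharp.
\end{examp}

\begin{examp}\label{ex:prod}
Let $n=1$, $m\geq3$ and $p=\prod_{j=1}^m\big(\xi_0-(jx_0+\beta_j(x_1))\xi_1\big)$, where the $\beta_j$ are real analytic and $\beta_j(0)=0$. Up to a constant, a limit localization at $\rho=(0,0;0,\pm1)$ is a product of some of the forms $\xi_0\mp(jx_0+\beta_j'(0)x_1)$. The difference of two of its factors vanishes on its lineality space $\Lambda$, and has the same nonzero Poisson bracket with every factor. So it is transversal if its degree is at least $2$, and $G(p)=m/(m-2)$ for all $\beta_j$. For $\beta_1=\dots=\beta_{m-1}=0$ and $\beta_m=x_1$ we have $\nu(p_\rho)=m-1$.
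\end{examp}

The weight used in the proof is a bounded, multiscale version of the one in \cite{Ni1}, and the multiplier is a separating operator as in \cite{KNW}. We replace the calculus of exponential symbols by weighted estimates for the FBI transform, in the manner of \cite{Sj,Ma}. This requires only two derivatives of the weight.

\section{Motivation, the question of the converse}

At a double characteristic, transversality is effective hyperbolicity. For $r=2$, $\nu=1$, Theorem \ref{thm:main} gives $G(p)=\infty$, in agreement with \cite{Iw,Ni0}. For noneffectively hyperbolic operators the thresholds $2$, $3$ and $4$ occur, according to the Hamilton map and the behavior of the bicharacteristics; see \cite{BN3,BN4} and, in any codimension, \cite{Ni2}. On this evidence Nishitani asked \cite[Remark 2.1]{Ni1} whether $G(p)=m/(m-2)$ implies \eqref{eq:strict} and \eqref{eq:trans}.

By Example \ref{ex:prod}, \eqref{eq:strict} is not necessary for any $m\ge3$. For $m\ge4$, \eqref{eq:trans} is not necessary either, even when \eqref{eq:strict} holds. The operator which shows this is the borderline case of \cite[Example 1.2]{Ni1}.

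\begin{theorem}\label{thm:null}
Let $n=2$, $m\ge4$, $l=\lfloor m/2\rfloor$, $1=c_1>\dots>c_l>0$ and
\[
p=\xi_0^{m-2l}\prod_{j=1}^l\big(\xi_0^2-c_j((x_0-x_1)^2\xi_2^2+\xi_1^2)\big).
\]
Then $\Sigma$ is a manifold satisfying \eqref{eq:strict}, the other characteristics are simple, and \eqref{eq:trans} fails at every point of $\Sigma$. Nevertheless $G(p)=m/(m-2)$.
\end{theorem}

The next result shows that parity matters in Theorem \ref{thm:cor}(ii), and that the bound given there is attained for $m=3$.

\begin{theorem}\label{thm:odd}
Let $n=2$, $a=\xi_0+\xi_1/2$, $b=a+x_2^2\xi_2$ and
\[
p=a\,(b^2-\xi_1^2-x_0^2\xi_2^2)-b\,x_1^2\xi_2^2 .
\]
Every multiple characteristic $\rho$ over the origin is triple, $p_\rho$ is transversal, and $\nu(p_\rho)=1$. Nevertheless $G(p)=2<3$.
\end{theorem}

\begin{rem}
We do not obtain a condition which is both necessary and sufficient for $G(p)=m/(m-2)$. We also leave open whether \eqref{eq:trans} is necessary for $m=3$, and whether Theorem \ref{thm:cor}(ii) is sharp for odd $m\ge5$.
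\end{rem}

\section{Preliminaries}

Replacing $x$ by $\chi(x)x$ in the coefficients, with a Gevrey cutoff $\chi$, we may assume that Theorem \ref{thm:Br} applies to $P$ and ${}^tP$. Let $z=(x,\xi)$ range over a fixed large ball, and write
\[
p=\mu_1\cdots\mu_m,\qquad\mu_i=\xi_0-\lambda_i(x,\xi'),\qquad\lambda_1\le\dots\le\lambda_m.
\]
The $\mu_i$ are Lipschitz continuous \cite{Br0,Wa}, with a constant $L\ge1$. Let $\Delta_1\le\dots\le\Delta_m$ be the numbers $|\mu_i|$ in increasing order, and let $\Delta_{m+1}$ be a constant larger than all of them. Put
\[
\Pi(z,t)=\prod_{j=1}^m(\Delta_j(z)+t).
\]
For $|X|\le1$ we have $|p(z+tX)|\le C\Pi(z,t)$, and $t^m\le\Pi$. Taylor's formula and the equivalence of norms on polynomials of degree at most $m$ give, for bounded $t>0$,
\begin{equation}\label{eq:der}
t^{|\alpha|}|\dif^\alpha p(z)|\le C_\alpha\Pi(z,t).
\end{equation}
Where $j$ of the $\mu_i$ vanish, $p$ vanishes to order $j$. Hence Rolle's theorem gives a counting principle:
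\begin{equation}\label{eq:count}
\begin{gathered}
\text{if $\dif_Y^kp\ne0$ on a segment $\{z+sY\}$, then on this segment}\\
\text{there are at most $k$ pairs $(i,s)$ with $\mu_i(z+sY)=0$.}
\end{gathered}
\end{equation}

Given a convergent sequence $z_j$ and $t_j\downarrow0$, pass to a subsequence along which each $\mu_i(z_j)/t_j$ converges in $[-\infty,\infty]$. Call $i$ \emph{active} if the limit is finite, and let $k$ be the number of active indices.

\begin{lemma}\label{lem:blow}
Along a further subsequence, $\mu_i(z_j+t_jX)/t_j$ converges locally uniformly to a Lipschitz function $\hat\mu_i(X)$ for each active $i$, and
\[
f_j(X)=\frac{p(z_j+t_jX)}{\Pi(z_j,t_j)}\ \longrightarrow\ f(X)=c\prod_{i\ \mathrm{active}}\hat\mu_i(X),\qquad c\ne0,
\]
in $C^\infty$. The limit is a polynomial of degree $k$. It is homogeneous if and only if all $\hat\mu_i(0)$ vanish. In that case it is hyperbolic and $\Gamma(f)=\{\hat\mu_i>0,\ \forall i\}$. Every limit localization is a multiple of such an $f$.
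\end{lemma}

\begin{proof}
By \eqref{eq:der} the $f_j$ are bounded in $C^\infty$, and their derivatives of order $m+1$ are $O(t_j)$. So every limit is a polynomial. The inactive factors $\mu_i(z_j+t_jX)/(|\mu_i(z_j)|+t_j)$ tend to $\pm1$, and Ascoli's theorem applies to the active ones. The remaining statements follow from $\hat\mu_i(X+s\theta)=\hat\mu_i(X)+s$ and $|\hat\mu_i(X)-\hat\mu_i(0)|\le L|X|$.
\end{proof}

The next lemma is a form of the inner semicontinuity of hyperbolic cones \cite{Wa}.

\begin{lemma}\label{lem:mono}
Let $f$ be homogeneous and $Y\in\Gamma(f)$. There is $c>0$ such that, for large $j$ and active $i$, we have $Y\cdot\nabla\mu_i\ge c$ almost everywhere on the ball $B(z_j,t_j)$.
\end{lemma}

\begin{proof}
Choose $c>0$ with $Y'=Y-c\theta\in\Gamma(f)$. For $|X|\le1$ and active $i$ put
\[
u_i(s)=\mu_i(z_j+t_j(X+sY'))/t_j .
\]
Let $M$ bound $|u_i|$ on $[-1,1]$, uniformly in $X$ and $j$. For a fixed large $S$ and all large $j$ we have $\pm u_i(\pm S)>M$. So each of the $k$ functions $u_i$ takes every value $v\in[-M,M]$ in $(-S,S)$. Since $\dif_{Y'}^kf=k!f(Y')\ne0$, we can apply \eqref{eq:count} to the segment translated by $-t_jv\theta$. It shows that each $u_i$ takes the value $v$ only once. Hence $u_i$ increases on $[-1,1]$, and $Y'\cdot\nabla\mu_i\ge0$. Finally $\theta\cdot\nabla\mu_i=1$.
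\end{proof}

We write $\{f,g\}=H_fg$, so that $\{\mu_i,x_0\}=1$.

\begin{lemma}\label{lem:time}
Under the hypotheses of Theorem \ref{thm:main} there is $0<\delta\le1/(8L)$ with the following property. Let $\nu<k\le r$, let $z_*\in\{|x|\le\delta,\ 1/4\le|\xi|\le4\}$, and suppose that
\[
d=\Delta_{k+1}(z_*)>0,\qquad\Delta_k(z_*)\le\delta^2d.
\]
Then there is a smooth real function $\phi$ on $B(z_*,\delta d)$ with
\[
|\phi|\le\Delta_k/\delta,\qquad|\nabla\phi|\le1/\delta,\qquad|\nabla^2\phi|\le1/(\delta^2d),
\]
such that $\{\mu_i,\phi\}\ge\delta$ almost everywhere for the $k$ indices with $|\mu_i(z_*)|\le\Delta_k(z_*)$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $z_j$, $d_j$ with $\delta=1/j$ and a fixed $k$, and we may assume that $z_j$ converges. Apply Lemma \ref{lem:blow} with $t_j=d_j/j$. The limit $f$ is a limit localization of degree $k$ at a point over the origin, so it is transversal. Thus $-H_\psi\in\Gamma(f)$ for a linear form $\psi$ which vanishes on $\Lambda(f)$.

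The space $\Lambda(f)$ is the common kernel of the linear forms $\dif^\alpha f$, $|\alpha|=k-1$. Hence $\psi=E(\dif)f$ with a homogeneous polynomial $E$ of degree $k-1$. Put
\[
\phi_j=t_j^k\,E(\dif)p/\Pi(z_j,t_j),\qquad\text{so that}\quad\phi_j(z_j+t_jX)=t_jE(\dif)f_j(X).
\]
On $B(z_j,t_j)$ we have $\nabla\phi_j\to\nabla\psi$ and $t_j\nabla^2\phi_j\to0$ uniformly. Lemma \ref{lem:mono} gives $\{\mu_i,\phi_j\}\ge c>0$ for active $i$. By \eqref{eq:der} with $t\downarrow\Delta_k$ we have $|E(\dif)p|\le C\Delta_k\cdots\Delta_m$, and therefore $|\phi_j|\le C\Delta_k$. So $\phi_j$ has the required properties for large $j$, a contradiction.
\end{proof}

The next lemma reduces Theorem \ref{thm:cor} to Theorem \ref{thm:main}, with $r=m$ and with $\nu=\lfloor m/2\rfloor$, $\lfloor(m-1)/2\rfloor$ or $\lfloor(m+1)/2\rfloor$. The count in its second part is a local version of the Weyl inequalities for hyperbolic polynomials \cite{Se}.

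\begin{lemma}\label{lem:loc}
Let $\rho\in\Sigma$, and let $q$ be a limit localization at $\rho$ of degree $k$.
\begin{itemize}
\item[\rm(i)] If $\Sigma$ is a $C^1$ manifold near $\rho$ with $T_\rho\Sigma=\Lambda(p_\rho)$, and $k>\nu(p_\rho)$, then $q$ is a multiple of $p_\rho$.
\item[\rm(ii)] If $p_\rho$ is transversal and $2k>m+\nu(p_\rho)$, then $q$ is transversal.
\end{itemize}
\end{lemma}

\begin{proof}
Let $q$ arise from $(z_j,t_j)$.

(i) Let $w_j\in\Sigma$ be nearest to $z_j$, and put $s_j=|z_j-w_j|$. We have $s^{-m}p(w_j+sX)\to p_\rho(X)$ as $j\to\infty$ and $s\to0$. If $s_j/t_j$ is bounded, then $q$ is a multiple of a translate of $p_\rho$, and hence of $p_\rho$, by homogeneity. Otherwise we may assume that $s_j/t_j\to\infty$ and that $(z_j-w_j)/s_j$ tends to a unit vector orthogonal to $\Lambda(p_\rho)$. Then at most $\nu(p_\rho)$ of the numbers $\mu_i(z_j)$ are $o(s_j)$, and $k\le\nu(p_\rho)$.

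(ii) Lemma \ref{lem:mono}, applied with the constant sequence $\rho$, gives $\Gamma(p_\rho)\subset\Gamma(q)$. So $C(q)\subset C(p_\rho)$, and it suffices to prove $\Lambda(q)\subset\Lambda(p_\rho)$.

Let $X\in\Lambda(q)$, let $\hat\mu_1,\dots,\hat\mu_m$ be the factors of $p_\rho$, and let $n_+$ of the numbers $\hat\mu_i(X)$ be positive. For small $\epsilon>0$ and $X'=X-\epsilon\theta$, exactly $n_+$ of the $\hat\mu_i(X')$ are positive and the others are negative. In particular $\dif_{X'}^mp\neq0$ near $\rho$. Let $N(s)$ be the number of $i$ with $\mu_i(z_j+sX')>0$. For a fixed small $\bar s>0$ and large $j$,
\[
N(-\bar s)=m-n_+,\qquad N(\bar s)=n_+,\qquad N(-t_j)-N(t_j)=k.
\]
The last equality holds because $q(\pm X'+v\theta)=q(\theta)(v\mp\epsilon)^k$. Applying \eqref{eq:count} on $[-\bar s,\bar s]$ we get
\[
m\ge\big(N(-t_j)-N(-\bar s)\big)+k+\big(N(\bar s)-N(t_j)\big)=2k+2n_+-m.
\]
Thus $n_+\le m-k$. The same holds for $-X$. So $p_\rho$ vanishes at $X$ to order at least $2k-m>\nu(p_\rho)$, and $X\in\Lambda(p_\rho)$.
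\end{proof}

\section{Basic weights}

In Sections 4--6 the hypotheses of Theorem \ref{thm:main} are in force. Let
\[
\Omega=\{|x|<\delta_0,\ 1/4<|\xi|<4\},
\]
where $\delta_0\le\delta$ is so small that $\Delta_{r+1}\ge c>0$ on $\Omega$. Fix $0<\varepsilon<r^{-2}$. For $0<\omega<1$ and $k\le r+1$ put
\[
d_k=1+\Delta_k/\omega,\qquad g_k=\prod_{j=k}^rd_j^{-\varepsilon},\qquad\varrho_k=\omega g_k/d_k.
\]
In particular $g_{r+1}=1$ and $\varrho_{r+1}\approx\omega^2$.

\begin{pro}\label{pro:weight}
There is a smooth real function $\Psi_0$ such that on $\Omega$, with constants independent of $\omega$,
\begin{gather}
|\dif^\alpha\Psi_0|\le C\omega^{2-|\alpha|}\quad(|\alpha|\le2),\qquad|\nabla\Psi_0|\ge c\varrho_{\nu+1},\label{eq:w1}\\
\{\mu_i,\Psi_0\}\ge c|\nabla\Psi_0|\quad\text{a.e.\ where }|\mu_i|\le\Delta_1+\omega/2.\label{eq:w2}
\end{gather}
\end{pro}

\begin{proof}
For $\nu<k\le r$ let
\[
Z_k=\{z\in\overline\Omega\mid\Delta_k\le\delta^2\Delta_{k+1},\ \Delta_{k+1}\ge\omega\}.
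\]
Choose a maximal family $z_a\in Z_k$ for which the balls $B_a=B(z_a,\delta\Delta_{k+1}(z_a))$, shrunk by the factor $8$, are disjoint. Since $\delta L\le1/8$, the half balls cover $Z_k$ and the $B_a$ have bounded overlap. Moreover $\Delta_j\approx\Delta_j(z_a)$ on $B_a$ for $j>k$. Take standard cutoffs $0\le\chi_a\in C_0^\infty(B_a)$ equal to $1$ on the half balls, and take $\phi_a$ from Lemma \ref{lem:time}. Put
\[
\Psi_k=\omega^2\sum_ag_{k+1}(z_a)\,\chi_a\int_0^{\phi_a/\omega}\lr t^{-1-\varepsilon}dt .
\]
The integral is bounded and $\Delta_{k+1}(z_a)\ge\omega$, so $\Psi_k$ satisfies the upper bounds in \eqref{eq:w1}. Furthermore
\[
\nabla\Psi_k=\sum_aw_a\nabla\phi_a+O(\varrho_{k+1}),\qquad w_a=\omega g_{k+1}(z_a)\chi_a\lr{\phi_a/\omega}^{-1-\varepsilon},
\]
where the error comes from $\nabla\chi_a$. Let $W_k=\sum_aw_a$.

Call $i$ admissible at $z$ if $|\mu_i(z)|\le\Delta_1(z)+\omega/2$. On $B_a$, the $k$ factors named in Lemma \ref{lem:time} have modulus at most $\Delta_{k+1}(z_a)/4$, and the others have modulus at least $7\Delta_{k+1}(z_a)/8$. So an admissible index is one of those $k$, and for it
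\[
\{\mu_i,\Psi_k\}\ge\delta W_k-C\varrho_{k+1}.
\]
Put also $\Psi_{r+1}=\omega^2x_0$ and $W_{r+1}=\omega^2$.

On $Z_k$ we have $W_k\ge c\varrho_k$, because $|\phi_a|\le C\Delta_k$. Off $Z_k$ we have $d_{k+1}\le Cd_k$, and hence $\varrho_k\le C\varrho_{k+1}$. By descending induction,
\[
\varrho_k\le C\sum_{j\ge k}W_j\quad\text{on }\Omega .
\]
Now let $\Psi_0=\sum_{k=\nu+1}^{r+1}M^k\Psi_k$ and $w=\sum_kM^kW_k$, with a large constant $M$. The errors add up to $\sum_{k\le r}M^k\varrho_{k+1}\le Cw/M$. Hence $|\nabla\Psi_0|\le Cw$, and $\{\mu_i,\Psi_0\}\ge\delta w/2$ for admissible $i$. This proves \eqref{eq:w2}. An admissible index always exists, so $|\nabla\Psi_0|\ge cw\ge c'\varrho_{\nu+1}$.
\end{proof}

\section{Conjugation formula}

Fix $\vartheta$ with $2m/(2m+1)<\vartheta<1/s_0$. Let $u$ be a compactly supported element of the dual of $\gamma^{(1/\vartheta)}$. For small $h>0$ put
\[
Tu(x,\xi)=\int e^{i(x-y)\xi/h-(x-y)^2/2h}u(y)\,dy .
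\]
We use three standard consequences of the Paley--Wiener bounds and Cauchy's inequalities.
\begin{itemize}
\item[(a)] For bounded $x$ and every $\epsilon>0$, $|(h\dif_\xi)^\beta Tu|\le C_{\beta,\epsilon}\exp\big(\epsilon(\lr\xi/h)^\vartheta\big)$.
\item[(b)] If $\xi$ is bounded and $d=\operatorname{dist}(x,\operatorname{supp}u)$ is bounded below, then $|Tu|\le Ce^{-cd^2/h}$.
\item[(c)] If $u\in\gamma_0^{(s)}$, then $|Tu|\le Ce^{-ch^{-1/s}}$ on $\Omega$. If $u\in\gamma_0^{\lr s}$, this holds for every $c$.
\end{itemize}
For $a\in\gamma_0^{(s_0)}$ we have
\begin{equation}\label{eq:conv}
T(au)(x,\xi)=(2\pi)^{-n-1}\int\hat a(\eta)e^{ix\eta}\,Tu(x,\xi-h\eta)\,d\eta .
\end{equation}

Let $\Psi$ be smooth and real on $\Omega$, with
\begin{equation}\label{eq:class}
|\Psi|+|\nabla\Psi|\le C_0h^{1-\vartheta},\qquad|\nabla^2\Psi|\le1 .
\end{equation}
Fix $N>m$ with $N(1-\vartheta)\ge1$, and put
\[
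\mathcal P(z,\zeta)=\sum_{|\beta|<N}\frac{(\dif_\xi+i\dif_x)^\beta p(z)}{\beta!}\,\zeta^\beta,\qquad\zeta(z)=\dif_\xi\Psi-i\dif_x\Psi,
\]
\[
A=\mathcal P(z,\zeta(z)),\qquad A_j=\dif_{\zeta_j}\mathcal P(z,\zeta(z)),\qquad V=e^{-\Psi/h}|Tu|.
\]
Thus $A$ is the Taylor polynomial of $p$ at $z$, evaluated at the complex increment $\nabla\Psi+iH_\Psi$. Below, $\|\cdot\|_U$ is the norm in $L^2(U)$, and $\Omega_1\Subset\Omega$ is fixed.

\begin{pro}\label{pro:conj}
Let $b$ be Lipschitz and supported in $\Omega_1$, with $|b|+\sum_j|\nabla(bA_j)|\le C_1$. Then
\[
\Big|\int b\,e^{-2\Psi/h}\,T(h^mPu)\,\overline{Tu}\,dz-\int bAV^2dz\Big|\le Ch\|V\|_\Omega^2+C'e^{-ch^{-1/s_0}}\|V\|_\Omega ,
\]
where $C$ depends on $\Psi$ and $b$ only through $C_0$ and $C_1$.
\end{pro}

\begin{proof}
Write $U=Tu$. The function $e^{\xi^2/2h}U$ is holomorphic in $\xi+ix$. Fix $z$ and freeze $\zeta=\zeta(z)$. The function
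\[
U(x+X,\xi+\Xi)\exp\Big(\frac{\Xi^2/2-iX\xi-\zeta(\Xi+iX)}h\Big)
\]
is holomorphic in $\Xi+iX$. For $|(X,\Xi)|\le\sqrt h$ its modulus is at most $Ce^{\Psi(z)/h}V(x+X,\xi+\Xi)$, since $|\nabla^2\Psi|\le1$. Let $V^\sharp(z)$ be the mean of $V$ over $B(z,\sqrt h)$. Cauchy's inequalities give
\begin{equation}\label{eq:cauchy}
e^{-\Psi(z)/h}|(h\dif_\xi-\zeta)^\beta U(z)|\le C_\beta h^{|\beta|/2}V^\sharp(z).
\end{equation}
In particular $e^{-\Psi/h}|(h\dif_\xi)^\beta U|\le C_\beta h^{(1-\vartheta)|\beta|}V^\sharp$.

Applying $h^m\,{}^tP$ to the kernel of $T$ multiplies it by $p(y,\xi+i(x-y))$, plus terms which carry a factor $h$. Each term has the form $\xi^\alpha a(y)(y-x)^\beta$, where we may take $a\in\gamma_0^{(s_0)}$. The factor $y-x$ acts on $U$ as $ih\dif_\xi$, and $a$ acts by \eqref{eq:conv}. In the terms without a factor $h$, expand $(h\dif_\xi)^\beta U(x,\xi-h\eta)$ in $\eta$ to order $N-|\beta|$. This amounts to expanding $a$ at $x$, and it yields
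\[
T(h^mPu)=\mathcal P(z,h\dif_\xi)U+\mathcal R ,
\]
with the coefficients standing to the left. Here $|\mathcal R|$ is bounded by finitely many integrals
\[
C\iint_{0<t<1}e^{-c|\eta|^{1/s_0}}\,h^j\,\big|\big((h\dif_\xi)^\beta U\big)(x,\xi-th\eta)\big|\,dt\,d\eta ,
\]
in each of which $j\ge1$ or $|\beta|=N$. Where $|h\eta|$ is less than a small constant, the shift changes $\Psi/h$ by at most $C_0|\eta|^\vartheta$, and we use \eqref{eq:cauchy} and Minkowski's inequality. Elsewhere we use (a). Since $\vartheta<1/s_0$, we obtain
\[
\|e^{-\Psi/h}\mathcal R\|_{\Omega_1}\le Ch\|V\|_\Omega+C'e^{-ch^{-1/s_0}} .
\]

Expand $\mathcal P(z,\cdot)$ at $\zeta(z)$. By \eqref{eq:cauchy},
\[
\mathcal P(z,h\dif_\xi)U=AU+\sum_jA_j(h\dif_{\xi_j}-\zeta_j)U+O(he^{\Psi/h}V^\sharp).
\]
The equation $hD_xU=(\xi+h\dif_\xi)U$ and its conjugate give
\[
e^{-2\Psi/h}\,\overline U\,(h\dif_{\xi_j}-\zeta_j)U=\tfrac h2(\dif_{\xi_j}-i\dif_{x_j})V^2 .
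\]
After one integration by parts, the terms containing $A_j$ are $O(h)\|V\|^2_\Omega$.
\end{proof}

\section{Energy estimates}

\subsection{The multiplier}

Let $B$ be the Taylor polynomial of $\dif_{\xi_0}p$, formed and evaluated in the same way as $A$. Put
\[
\ell=|\nabla\Psi|,\qquad\Delta=\Delta_2+\ell,\qquad W=\prod_{j=2}^m(\Delta_j+\ell).
\]
From \eqref{eq:der} with $t=\Delta$ we get $|\dif^\alpha p|\le CW\Delta^{1-|\alpha|}$. Since $\ell\le\Delta$, it follows that
\begin{equation}\label{eq:AB}
\begin{gathered}
|A|\le C\Delta W,\qquad|B|+|A_j|+|\nabla A|\le CW,\\
|\Im A|\le C\ell W,\qquad|\Im B|\le C\ell W/\Delta .
\end{gathered}
\end{equation}
Also $\nabla B$, $\nabla A_j$, $\nabla W$, $\nabla\Delta$ and $W/\Delta$ are bounded.

\begin{lemma}\label{lem:pos}
For every $c_0>0$ there is $R$ with the following property. Suppose that on $\Omega$ we have $0<\ell\le1/R$, $|\nabla^2\Psi|\le1/R$ and
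\begin{equation}\label{eq:T}
\{\mu_i,\Psi\}\ge c_0\ell\quad\text{a.e.\ where }|\mu_i|\le\Delta_1+R\ell .
\end{equation}
Then $-\Im(A\overline B)+R|A|^2/\Delta\ge\ell W^2/R$ on $\Omega_1$.
\end{lemma}

\begin{proof}
Suppose that this fails for $R=j$, a weight $\Psi_j$ and a point $z_j$, for all large $j$. By \eqref{eq:AB}, $|\Im(A\overline B)|\le C\ell W^2$. Hence $A=o(\Delta W)$ at $z_j$. After passing to a subsequence there are two cases.

\emph{Case 1: $\ell\ge c\Delta$ at $z_j$.} Apply Lemma \ref{lem:blow} with $t_j=\ell(z_j)$. At the points $z_j+t_jX$, the vectors $\nabla\Psi_j/t_j$ and $-H_{\Psi_j}/t_j$ converge locally uniformly to constant unit vectors $X_0$ and $Y_0$. Since $\Pi(z_j,t_j)\ge c\Delta W$, we get $f(X_0-iY_0)=0$.

On the other hand, \eqref{eq:T} gives $Y_0\cdot\nabla\hat\mu_i\ge c_0$ for each of the $k$ active indices. So each $\hat\mu_i(X_0+sY_0)$ has exactly one real zero. The nonzero polynomial $s\mapsto f(X_0+sY_0)$ has degree at most $k$, and it has $k$ real zeros counted with multiplicity. It cannot vanish at $s=-i$.

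\emph{Case 2: $\ell=o(\Delta)$ at $z_j$.} Then $\Delta_1W\sim|p|\le|A|+C\ell W$, so $\Delta_1=o(\Delta)$. Near $z_j$ write $p=\mu_iE$, where $\mu_i$ is the smallest factor. It is smooth there and satisfies \eqref{eq:T} at $z_j$. We have $|E|\sim W$ and $|\nabla E|\le CW/\Delta$, so $\nabla p=E\nabla\mu_i+o(W)$ at $z_j$. Consequently
\[
\Im A=-E\{\mu_i,\Psi_j\}+o(\ell W),\qquad B=E+o(W).
\]
Also $\Re A\,\Im B=o(\ell W^2)$. Hence $-\Im(A\overline B)\ge(c_0-o(1))\ell W^2$, a contradiction.
\end{proof}

Under the assumptions of the lemma put
\begin{equation}\label{eq:mult}
b=-\frac{\overline B}W+\frac{iR\,\overline A}{\Delta W}.
\end{equation}
Then $\Im(bA)\ge\ell W/R$. By \eqref{eq:AB} and the line following it, $b$ and $\nabla(bA_j)$ are bounded by a constant which depends only on $p$ and $R$.

\subsection{Choice of the weight}

Let $\tau=x_0+c_1(|x'|^2+(|\xi|-1)^2)$, with $c_1>0$ so small that $\{\mu_i,\tau\}\ge1/2$ a.e.\ on $\Omega$ for all $i$. Let $\Omega_0=\{|x|<\delta_0/2,\ 1/2<|\xi|<2\}$, and take $\Omega_0\Subset\Omega_1\Subset\Omega$. For small $\delta_1>0$,
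\begin{equation}\label{eq:lens}
\Omega\setminus\Omega_0\subset\{x_0\le-\delta_1\}\cup\{\tau\ge2\delta_1\}.
\end{equation}
Let $g$ be smooth and nondecreasing, equal to $0$ on $(-\infty,\delta_1]$ and to $1$ on $[2\delta_1,\infty)$. Put
\[
r_*=\begin{cases}r,&2\nu<r,\\ 2\nu+r^2\varepsilon,&2\nu\ge r,\end{cases}\qquad\omega=Kh^{1/r_*},\qquad\Psi=\epsilon_1\Psi_0+h^{1-\vartheta}g(\tau).
\]
We choose $R$, then $\epsilon_1$, then $K$, and finally take $h$ small. Since $r_*<2m+1$ we have $\omega=o(h^{1-\vartheta})$. So \eqref{eq:class} holds with $C_0$ independent of $K$.

Let $\ell_1$ and $\ell_2$ be the lengths of the gradients of the two summands of $\Psi$. By \eqref{eq:w2},
\[
\{\mu_i,\Psi\}\ge c(\ell_1+\ell_2)\quad\text{where }|\mu_i|\le\Delta_1+\omega/2,
\]
with $c$ independent of $R$, $\epsilon_1$ and $K$. In particular $\ell\approx\ell_1+\ell_2$, and \eqref{eq:T} holds where $R\ell\le\omega/2$. Elsewhere $\ell_1\le C\epsilon_1\omega\le2C\epsilon_1R\ell$. There, if $\epsilon_1R$ is small, $\{\mu_i,\Psi\}\ge c\ell_2-L\ell_1\ge c\ell/2$ for all $i$. So we fix $R$ from Lemma \ref{lem:pos} with $c_0=c/2$. All the assumptions of that lemma then hold for small $\epsilon_1$ and $h$.

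\begin{lemma}\label{lem:size}
On $\Omega$ we have $\ell W\ge c\,\omega^{r_*}=cK^{r_*}h$, with $c$ independent of $K$ and $h$.
\end{lemma}

\begin{proof}
By \eqref{eq:w1}, $\ell\ge c\,\omega g_{\nu+1}/d_{\nu+1}$. For $\nu<j\le r$ we have $\Delta_j+\ell\ge c\,\omega g_{\nu+1}d_j$. This is clear if $\Delta_j\ge\omega$, and otherwise it follows from $d_{\nu+1}\le d_j\le2$. Therefore
\[
\ell W\ge c\,\ell^\nu\prod_{j=\nu+1}^r(\Delta_j+\ell)\ge c\,\omega^rd_{\nu+1}^{-\nu}\prod_{j=\nu+1}^rd_j^{1-r\varepsilon}\ge c\,\omega^rd_{\nu+1}^{\,r-2\nu-r^2\varepsilon}.
\]
It remains to use $1\le d_{\nu+1}\le C/\omega$.
\end{proof}

Multiply \eqref{eq:mult} by a nonnegative cutoff which is supported in $\Omega_1$ and equal to $1$ on $\Omega_0$, and take imaginary parts in Proposition \ref{pro:conj}. The constant $C$ there does not depend on $K$. So for a fixed large $K$ we obtain
\begin{equation}\label{eq:energy}
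\|V\|_{\Omega_0}\le C\big(\|e^{-\Psi/h}TPu\|_\Omega+\|V\|_{\Omega\setminus\Omega_0}+e^{-ch^{-1/s_0}}\big).
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:end}

Let $s_0<s<s^*$ and put $\kappa=1-2/r_*$. We choose $\varepsilon$ and $\vartheta$ so that $\kappa<1/s<\vartheta$. In the endpoint case we have $\kappa=1/s<\vartheta$ instead. For $\varphi\in\gamma_0^{(1/\vartheta)}$, let $w_\varphi$ be the solution of ${}^tPw_\varphi=\varphi$ which vanishes for large $x_0$ (Theorem \ref{thm:Br}).

A solution of $Pu=0$ with zero Cauchy data vanishes in a double cone around the origin. This is Holmgren's argument: one integrates it against $w_\varphi$ over $x_0>0$, and argues likewise for $x_0<0$.

For existence, we use that the formal solution of a noncharacteristic Cauchy problem is a Whitney jet of the same class as the data, and that such jets extend \cite{Ko}. So there is $v$ in $\gamma^{(s)}$, or in $\gamma^{\lr s}$, which has the given data and for which $Pv$ is flat on $x_0=0$. The hypotheses are invariant under $x_0\to-x_0$. It is therefore enough to solve $Pu=f$ near the origin, with $u=0$ for $x_0<0$, when $f$ has compact support in $\{x_0\ge0\}$ and belongs to that class.

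The formula $\lr{u,\varphi}=\int fw_\varphi\,dx$ defines an ultradistribution with $Pu=f$ and support in $\{x_0\ge0\}$. Multiply it by a cutoff in $\gamma_0^{(s_0)}$ equal to $1$ on $\{|x|\le2\delta_0\}$. We have $|\epsilon_1\Psi_0|/h\le Ch^{-\kappa}$. By (b) and (c),
\[
\|e^{-\Psi/h}TPu\|_\Omega\le C\exp(Ch^{-\kappa}-ch^{-1/s}).
\]
By \eqref{eq:lens}, (a) and (b), $\|V\|_{\Omega\setminus\Omega_0}\le C\exp(-h^{-\vartheta}/2)$. On $\{\tau<\delta_1\}$ we have $\Psi/h\le Ch^{-\kappa}$. Hence \eqref{eq:energy}, together with \eqref{eq:cauchy} for the weight $0$, gives
\[
|Tu|\le C\exp(-c'h^{-1/s})\quad\text{near }\{x=0,\ |\xi|=1\}.
\]
In the endpoint case $c$ is arbitrary, and therefore so is $c'$.

Let $\chi\in\gamma_0^{(s_0)}$ be supported close to the origin. By \eqref{eq:conv}, (a) and (b), the same bound holds for $\int|T(\chi u)(x,\xi)|\,dx$ when $|\xi|=1$. Since
\[
\int e^{-ix\xi/h}T(\chi u)(x,\xi)\,dx=(2\pi h)^{(n+1)/2}\,\widehat{\chi u}(\xi/h),
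\]
$\chi u$ belongs to $\gamma^{(s)}$, respectively $\gamma^{\lr s}$. \qed

\section{The examples}\label{sec:ex}

\subsection{Example \ref{ex:sharp}}

\begin{lemma}\label{lem:baire}
If the Cauchy problem for $P$ is $\gamma^{(s)}$ well-posed at the origin, there are a neighborhood $U$ of the origin and a constant $C$ with the following property. For all $\eta\in\R^n$ and $j<m$, the problem
\[
Pw=0,\qquad D_0^kw|_{x_0=0}=\delta_{jk}e^{ix'\eta}\quad(k<m)
\]
has a solution with $\|w\|_{W^{m,\infty}(U)}\le C\exp(C|\eta|^{1/s})$.
\end{lemma}

\begin{proof}
Consider the Banach space of data with norm $\sup|D^\alpha u_k|/|\alpha|!^s$. The data which admit a solution of norm at most $N$ in $W^{m,\infty}(|x|<1/N)$ form a closed, convex, symmetric set. These sets cover the space. By Baire's theorem one of them contains a ball about $0$.
\end{proof}

In Example \ref{ex:sharp} the lower bound follows from Theorem \ref{thm:main} and Lemma \ref{lem:loc}(i), and $G(p)\le m/(m-2)$ follows from Theorem \ref{thm:Iv}. For $\nu\ge2$ the operator
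\[
\prod_j(D_0-jx_0D_1)\,(D_0^\nu-iD_1^{\nu-1})
\]
has principal symbol $p$, and it annihilates $e^{i\lambda x_0+i\eta x_1}$ when $\lambda^\nu=i\eta^{\nu-1}$. Here $|\Im\lambda|\approx\eta^{1-1/\nu}$ as $\eta\to\infty$. Lemma \ref{lem:baire} and uniqueness give $G(p)\le\nu/(\nu-1)$.

\subsection{Proof of Theorem \ref{thm:null}}

Put $t=x_0-x_1$ and write $p=q(\xi_0,\xi_1,t\xi_2)$, where $q$ is a strictly hyperbolic polynomial in $Z=(\xi_0,\xi_1,\zeta)$. Then $\Sigma=\{t=\xi_0=\xi_1=0\}$. The vector $\dif_{x_0}+\dif_{x_1}$ is tangent to $\Sigma$. It lies in $C(p_\rho)$, because $\xi_0>|\xi_1|$ on $\Gamma(p_\rho)$. By Theorem \ref{thm:Iv} it remains to prove well-posedness for $s_0<s<m/(m-2)$. We use a parametrix of Bronshtein's type, with a weight built on the null direction $dt$.

Let $Y_0=(1,-1,0)$, $Y=(\tau,0,0)+yY_0$ with $\tau>0$ and $y\ge0$, and $\mathsf D=|Z|+\tau+y$. We claim that
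\begin{equation}\label{eq:q}
|q(Z-iY)|\ge c\,(\tau\mathsf D^{m-1}+y\zeta^2\mathsf D^{m-3}).
\end{equation}
The factor with $c_1=1$ is $q_1=\alpha\beta-\zeta^2$, where $\alpha=\xi_0+\xi_1-i\tau$ and $\beta=\xi_0-\xi_1-i(\tau+2y)$. We have
\[
-\Im\big(q_1(\bar\alpha+\bar\beta)\big)=(\tau+2y)|\alpha|^2+\tau|\beta|^2+2(\tau+y)\zeta^2 .
\]
So $|q_1|\ge c(\tau+y\zeta^2)$ when $\mathsf D=1$. By the same computation the other quadratic factors are at least $c(\tau+y)$ there, and so is the linear factor. No two factors vanish simultaneously on the compact set $\{\mathsf D=1,\ \tau\ge0,\ y\ge0\}$. This proves \eqref{eq:q}.

Choose $(m-2)/m<\kappa<\kappa'<1/s$, and note that $\kappa>1/2$. Take the Fourier transform in $x_2$, with dual variable $\lambda$. For a large parameter $\gamma$ put
\begin{gather*}
a=\lr\lambda^{\kappa-1},\qquad\omega=a^{2/3},\qquad\tau=\gamma+\lr\lambda^\kappa,\\
\psi=\tau x_0+\lr\lambda^\kappa\operatorname{arsinh}(t/\omega).
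\end{gather*}
Let $p_\psi=q(Z-iY)$ with $\zeta=\lambda t$ and $y=\lr\lambda^\kappa(t^2+\omega^2)^{-1/2}$, so that $Y=(\nabla\psi,0)$. Let $|\lambda|\ge1$. Treating the cases $|t|\le\omega$ and $|t|\ge\omega$ separately, we find
\[
\mathsf D\ge c\lr\lambda a^{1/2},\qquad\tau y^3+y^2\zeta^2\ge c\lr\lambda^4a^2 .
\]
Since $m\ge4$ and $\mathsf D\geq y$, \eqref{eq:q} gives $|p_\psi|\ge c\lr\lambda^ma^{m/2}$. This is a power of $\lr\lambda$ larger than $m-1$. For all $\lambda$ we also have $|p_\psi|\ge c\gamma\mathsf D^{m-1}\ge c\gamma^m$. Therefore
\begin{equation}\label{eq:small}
\sup\,(\mathsf D+\lr\lambda)^{m-1}/|p_\psi|\to0\qquad(\gamma\to\infty).
\end{equation}

By hyperbolicity, the polynomial $q(Z-iY+Z'+vY_0)$ has no zeros for complex $|Z'|\le\tau/2$ and $|v|\le y$. Hence
\[
|\dif_Z^\alpha\dif_{Y_0}^kq(Z-iY)|\le C\tau^{-|\alpha|}y^{-k}|p_\psi| .
\]
Moreover $|\dif_t^ky|\le C_kya^{-k}$ and $|\lambda|/\tau\le1/a$. It follows that $|p_\psi|$ is a temperate weight for the constant metric
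\[
\mathsf g=a^{-2}|dx|^2+\tau^{-2}|d\xi|^2\quad\text{on }T^*\R^2,
\]
and that $p_\psi^{\pm1}\in S(|p_\psi|^{\pm1},\mathsf g)$, uniformly in $\lambda$ and $\gamma$.

The full symbol of $P_\psi=e^{-\psi}p(x,D_0,D_1,\lambda)e^\psi$ differs from $p_\psi$ by multiples of
\[
(\dif_{Y_0}^kq)\prod_i\dif_t^{k_i}y,\qquad k_i\ge1,\quad k=\sum_i(k_i+1).
\]
These belong to $(a\tau)^{-1}S(|p_\psi|,\mathsf g)$. The Planck constant $(a\tau)^{-1}$ tends to $0$ as $\gamma\to\infty$, uniformly in $\lambda$, because $\kappa>1/2$. By the calculus of \cite[Chapter 18]{Ho}, $P_\psi\operatorname{Op}(1/p_\psi)=1+R_\psi$ with $\|R_\psi\|\le1/2$ on $L^2(\R^2)$. Thus
\[
E=e^\psi\operatorname{Op}(1/p_\psi)(1+R_\psi)^{-1}e^{-\psi}
\]
is a right inverse of $p(x,D_0,D_1,\lambda)$. The construction is holomorphic in $\gamma$ for large $\Re\gamma$, and $E$ does not depend on $\Im\gamma$. So $E$ does not depend on $\gamma$.

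Let $\mathcal H_\gamma$ be the space with norm $\|e^{\lr\lambda^{\kappa'}-\psi}\hat u\|_{L^2(dx_0dx_1d\lambda)}$. We may take the coefficients of $Q$ in $\gamma_0^{(s_0)}$. On their supports $|\psi(x,\lambda)-\psi(x,\lambda')|\le C\lr{\lambda-\lambda'}^{\kappa'}$, so they act boundedly on $\mathcal H_\gamma$, uniformly in $\gamma$. By \eqref{eq:small}, $\|QE\|\le1/2$ for large $\gamma$.

Let $f\in\gamma_0^{(s)}$ be supported in $\{x_0\ge0\}$. Then $u=E\sum_k(-QE)^kf$ solves $Pu=f$, and it stays bounded in $\mathcal H_\gamma$ as $\gamma\to\infty$. Hence $u=0$ for $x_0<0$. All $x_2$-derivatives of $u$ lie in $L^2_{\rm loc}$, so $WF(u)\subset\{\xi_2=0\}$. On this set the characteristics are simple, and the bicharacteristics are straight lines which enter $x_0<0$. By propagation of singularities, $u\in C^\infty$. Reduction to zero data and uniqueness are as in Section \ref{sec:end}. \qed

\subsection{Proof of Theorem \ref{thm:odd}}

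Put $v=x_1\xi_2$, $w=(\xi_1^2+x_0^2\xi_2^2)^{1/2}$ and $F=b^2-w^2$. Then
\[
p=aF-bv^2=\det\begin{pmatrix}b&w&v\\ w&b&0\\ v&0&a\end{pmatrix},
\]
so $p$ is hyperbolic. Over the origin $p=a(a^2-\xi_1^2)$. At $\rho=(0;0,0,\pm1)$ we have $p_\rho=a(a^2-\xi_1^2-x_0^2-x_1^2)$. Thus $\nu(p_\rho)=1$ and $\theta\in\Lambda(p_\rho)^\sigma$, and Theorem \ref{thm:cor}(ii) gives $G(p)\ge2$.

For the opposite inequality we construct Gaussian beams at noneffectively hyperbolic double characteristics close to $\rho$. The estimates for the amplitude are of the kind used in \cite{Sj}.

\emph{The double characteristics.} Let $\delta=1/j$ with $j\in\mathbb N$, and put $\bar x=(0,0,\delta)$, $\bar\xi=(-\delta^2/2,\delta^2,1)$. Near this point $S_0=\{a=F=v=0\}$ is an analytic manifold of double characteristics, of dimension $3$. At the point itself
\[
\{a,F\}=0,\qquad\{a,v\}=1/2,\qquad\{F,v\}=-\delta^2 .
\]
With $K_\pm=F\pm2\delta^2a$ we have $p=(K_+^2-K_-^2)/(8\delta^2)-bv^2$. At the point, $K_+$ commutes with $a$, $F$ and $v$, while $\{K_-,v\}\ne0$ and $H_{K_+}x_0>0$. Consequently, at nearby points $z\in S_0$,
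\begin{equation}\label{eq:hess}
p_z=c\,\sigma(X,\cdot)^2-\sigma(V_+,\cdot)\,\sigma(V_-,\cdot),\qquad c>0 .
\end{equation}
Here the real vector $X$ spans $TS_0\cap(TS_0)^\sigma$ and satisfies $dx_0(X)>0$. The conjugate vectors $V_\pm$ lie in the complexification of $(TS_0)^\sigma$ and satisfy $\sigma(V_+,V_-)\ne0$. All of these depend analytically on $z$. The linearization of $H_p$ has the eigenvectors $V_\pm$, with opposite nonzero eigenvalues, and its other eigenvalues vanish. We label $V_\pm$ so that $V_+$ is positive for the Hermitian form associated with $\sigma$.

\emph{The phase.} The orbits of $X$ in $S_0$ form a symplectic surface. In its complexification take a strictly positive Lagrangian curve through our orbit, and let $S$ be its preimage in the complexification of $S_0$. No multiple $k\geq2$ of the eigenvalue of $V_+$ is an eigenvalue. So by Poincar\'e's theorem each point of $S$ lies on an invariant holomorphic curve of $H_p$ tangent to $V_+$, which depends holomorphically on the point. The union $\mathcal L$ of these curves has coordinates $(t,y_0,y_1)$, centered at $(\bar x,\bar\xi)$, in which
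\[
S=\{t=0\},\qquad X=\dif_{y_0}\ \text{and}\ V_+=\dif_t\ \text{on }S,\qquad H_p=e(y)\,t\dif_t,\quad e\ne0 .
\]
The flow of $H_p$ in a suitable complex time direction preserves $p$ and $\sigma$, and it contracts $\mathcal L$ to $S$. Hence $p$ and $\sigma$ vanish on $\mathcal L$.

Along the real orbit of $X$ through $(\bar x,\bar\xi)$, the plane $T\mathcal L$ is a positive Lagrangian plane whose real vectors are the multiples of $X$, and $X$ is not vertical. Therefore (see \cite[Section 21.5]{Ho}) $\mathcal L=\{\xi=\varphi'(x)\}$ with $\varphi$ holomorphic and $\varphi(\bar x)=0$. Moreover $\Im\varphi\ge c\,d(x)^2$ for real $x$, where $d(x)$ is the distance to the projection of the orbit. We use $(t,y)$ as coordinates near $\bar x$.

\emph{The amplitude.} Let $P=p(x,D)+\mu D_2^2$ and $h=\epsilon^2$. Then
\[
h^2e^{-i\varphi/h}Pe^{i\varphi/h}=-ie\,t\dif_t+q_1(x)+hP_2+h^2P_3,
\]
where $P_k$ has order $k$. The principal symbol of $P_2$ is half the $\xi$-Hessian of $p$ on $\mathcal L$. The number $q_1(\bar x)-\mu$ does not depend on $\mu$. So we can fix one $\mu$ such that $\Im q_1(\bar x)\ne0$ for all $j$. Define $\psi(y)$ by
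\[
c\,(\dif_{y_0}\psi)^2+q_1=0\ \text{ on }t=0,\qquad\psi|_{y_0=0}=0,\qquad\Im\dif_{y_0}\psi(0)>0 .
\]
Conjugate further by $e^{i\psi/\epsilon}$. By \eqref{eq:hess}, the zeroth order coefficient at $\epsilon^0$ now vanishes on $t=0$. Conjugating and multiplying by nonvanishing holomorphic functions, we reduce the operator to
\[
t\dif_t+\sum_{k=1}^4\epsilon^kL_k,\qquad\operatorname{ord}L_k\le k,\qquad L_1=\alpha\dif_{y_0}+\beta\dif_t\ \text{ on }t=0,
\]
where $\alpha\ne0$, again by \eqref{eq:hess}.

We seek a formal null solution $\sum_N\epsilon^Nf_N$ with $f_0=1$ and $f_N=f_N^0(y)+f_N^1$, where $f_N^1|_{t=0}=0$ and $f_N^0|_{y_0=0}=0$ for $N\geq1$. It is determined by
\[
t\dif_tf_N^1=-\sum_{k\ge1}L_kf_{N-k},\qquad\alpha\dif_{y_0}f_N^0=-\Big(\beta\dif_tf_N^1+\sum_{k\ge2}L_kf_{N+1-k}\Big)\Big|_{t=0}.
\]
The second equation makes the right side of the first vanish on $t=0$ at the next step.

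Let $\varrho=\varrho_0-|t|-|y_0|-|y_1|$ with $\varrho_0$ small. We claim that $|f_N|\le(MN/\varrho)^N$ on $\{\varrho>0\}$ for a large $M$. Assume this for smaller indices. Cauchy's inequalities bound the right side of the first equation by $CM^{N-1}(N/\varrho)^N$. By Schwarz's lemma the same bound holds for $f_N^1$. The right side of the second equation is then at most $CM^{N-1}((N+1)/\varrho)^{N+1}$, and integration in $y_0$ gains a factor $\varrho/N$. This proves the claim.

Truncate the series at $N\le c/\epsilon$. We obtain a holomorphic amplitude $f=\tilde f+O(\epsilon)$, with $\tilde f(\bar x)\ne0$, such that
\[
P(e^{i\varphi/h+i\psi/\epsilon}f)=e^{i\varphi/h+i\psi/\epsilon}\,O(e^{-c'/\epsilon}).
\]
For real $x$ with $x_0\ge0$ we have $\Im\psi\ge cx_0-Cd(x)$. So the exponential is bounded by $Ce^{-c|x-\bar x|/\epsilon}$ there. Let $u_h=\chi e^{i\varphi/h+i\psi/\epsilon}f$, where the cutoff $\chi$ equals $1$ near $\bar x$ and has small support. Then
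\[
\|Pu_h\|_{L^1(x_0>0)}\le Ce^{-c/\epsilon}.
\]

\emph{Conclusion.} The operator $-{}^tP$ has principal symbol $p$. Suppose that its Cauchy problem is $\gamma^{(s)}$ well-posed for some $s>2$. Fix $j$ so large that $\bar x$ lies in the neighborhood $U$ of Lemma \ref{lem:baire}, and take $\chi$ supported in $U$. Let $w_h$ be the solution with data $(0,0,e^{-ix'\bar\xi'/h})$. Green's formula gives
\[
\Big|\int u_h(0,x')e^{-ix'\bar\xi'/h}dx'\Big|=\Big|\int_{x_0>0}w_h\,Pu_h\,dx\Big|\le C\exp(Ch^{-1/s}-ch^{-1/2}).
\]
After the substitution $x'=\bar x'+\epsilon X'$, the left side divided by $h$ converges to the modulus of a nonzero Gaussian integral. This is a contradiction, so $G(p)\le2$. \qed

\begin{thebibliography}{99}

\bibitem{BN3} E.~Bernardi and T.~Nishitani: \emph{On the Cauchy problem for noneffectively hyperbolic operators. The Gevrey 3 well-posedness}, J. Hyperbolic Differ. Equ. {\bf 8} (2011), 615--650.

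\bibitem{BN4} E.~Bernardi and T.~Nishitani: \emph{On the Cauchy problem for noneffectively hyperbolic operators: the Gevrey 4 well-posedness}, Kyoto J. Math. {\bf 51} (2011), 767--810.

\bibitem{Br0} M.~D.~Bronshtein: \emph{Smoothness of roots of polynomials depending on parameters}, Sibirsk. Mat. Zh. {\bf 20} (1979), 493--501.

\bibitem{Br} M.~D.~Bronshtein: \emph{The Cauchy problem for hyperbolic operators with characteristics of variable multiplicity}, Trudy Moskov. Mat. Obshch. {\bf 41} (1980), 83--99.

\bibitem{Ho} L.~H\"ormander: The analysis of linear partial differential operators III, Springer, Berlin, 1994.

\bibitem{Iv} V.~Ja.~Ivrii: \emph{Well-posedness conditions in Gevrey classes for the Cauchy problem for hyperbolic operators with characteristics of variable multiplicity}, Sib. Math. J. {\bf 17} (1977), 921--931.

\bibitem{Iw} N.~Iwasaki: \emph{The Cauchy problem for effectively hyperbolic equations (standard type)}, Publ. RIMS Kyoto Univ. {\bf 20} (1984), 551--592.

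\bibitem{KW} K.~Kajitani and S.~Wakabayashi: \emph{Microhyperbolic operators in Gevrey classes}, Publ. RIMS Kyoto Univ. {\bf 25} (1989), 169--221.

\bibitem{KNW} K.~Kajitani, S.~Wakabayashi and T.~Nishitani: \emph{The Cauchy problem for hyperbolic operators of strong type}, Duke Math. J. {\bf 75} (1994), 353--408.

\bibitem{Ko} H.~Komatsu: \emph{An analogue of the Cauchy--Kowalevsky theorem for ultradifferentiable functions and a division theorem for ultradistributions as its dual}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf 26} (1979), 239--254.

\bibitem{Ma} A.~Martinez: An introduction to semiclassical and microlocal analysis, Springer, New York, 2002.

\bibitem{Ni0} T.~Nishitani: \emph{Local energy integrals for effectively hyperbolic operators I, II}, J. Math. Kyoto Univ. {\bf 24} (1984), 623--658 and 659--666.

\bibitem{Ni1} T.~Nishitani: \emph{On the Gevrey strong hyperbolicity}, Osaka J. Math. {\bf 54} (2017), 383--408; arXiv:1511.08537.

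\bibitem{Ni2} T.~Nishitani: \emph{A completion of our earlier work on the Cauchy problem for non-effectively hyperbolic operators}, arXiv:2602.23591.

\bibitem{Se} D.~Serre: \emph{Weyl and Lidski\u{\i} inequalities for general hyperbolic polynomials}, Chinese Ann. Math. Ser. B {\bf 30} (2009), 785--802.

\bibitem{Sj} J.~Sj\"ostrand: Singularit\'es analytiques microlocales, Ast\'erisque {\bf 95}, 1982.

\bibitem{Wa} S.~Wakabayashi: \emph{Remarks on hyperbolic polynomials}, Tsukuba J. Math. {\bf 10} (1986), 17--28.

\end{thebibliography}
\end{document}
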